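# An elementary proof of the explicit formulas and global uniqueness for phaseless inverse scattering in multidimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of R.G. Novikov's high-energy formulas and global uniqueness theorem for phaseless inverse scattering with known background scatterers in dimension $d\ge2$. Both results are derived from one identity: on a bounded set, the outgoing Green operator coincides with an elementary bounded Fourier multiplier. No weighted resolvent estimates, special functions or unique continuation theorems for the Schrödinger equation are needed. The constants become explicit, and the uniqueness theorem extends to complex-valued potentials.

## 1. Introduction

This note concerns the Schrödinger equation
$$-\Delta\psi+v(x)\psi=E\psi,\qquad x\in\mathbb R^d,\quad d\ge2,\quad E>0,\tag{1.1}$$
with a complex-valued potential such that
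$$v\in L^\infty(\mathbb R^d),\qquad \operatorname{supp}v\subset D,\qquad D\subset\mathbb R^d\ \text{is open and bounded}.\tag{1.2}$$
For $k\in\mathbb R^d\setminus\{0\}$, let $G_D(k)$ be the operator on $L^2(D)$ with kernel $G^+(x-y,k)$, where
$$G^+(x,k)=-(2\pi)^{-d}\int_{\mathbb R^d}\frac{e^{i\xi x}\,d\xi}{\xi^2-k^2-i0}\tag{1.3}$$
is the locally integrable outgoing fundamental solution. The scattering solution $\psi^+$ and the scattering amplitude $f$ are given by
$$\psi^+=e^{ikx}+G_D(k)v\psi^+\quad\text{in }L^2(D),\tag{1.4}$$
$$f(k,l)=(2\pi)^{-d}\int_De^{-ily}v(y)\psi^+(y,k)\,dy,\tag{1.5}$$
where $(k,l)\in\mathcal M_E=\{(k,l)\in\mathbb R^d\times\mathbb R^d:\ k^2=l^2=E\}$.

We call $E$ *regular* for $v$ if $I-G_D(k)v$ is invertible for $k^2=E$. The amplitude is considered at regular energies. For real $v$ all positive energies are known to be regular, but we shall not use this.

For each $p\in\mathbb R^d$ fix a unit vector $\gamma(p)$ orthogonal to $p$, and put
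$$k_E(p)=\frac p2+\Big(E-\frac{p^2}4\Big)^{1/2}\gamma(p),\qquad l_E(p)=k_E(p)-p.\tag{1.6}$$
These pairs lie in $\mathcal M_E$ when $p^2\le4E$. For $\Lambda\subset\mathbb R_+=\,]0,+\infty[$ we set
$$\Gamma_\Lambda=\{(k_E(p),l_E(p)):\ E\in\Lambda,\ p^2\le4E\}.$$

Translating $v$ leaves $|f|^2$ unchanged, so additional data are needed to recover $v$. Let $w_1,\dots,w_n$ be known background scatterers, satisfying (1.2) with sets $\Omega_j$ in place of $D$. Put
$$v_0=v,\quad D_0=D,\qquad v_j=v+w_j,\quad D_j=D\cup\Omega_j,\quad j=1,\dots,n.$$
Let $f_j$ be the amplitude of $v_j$, and let $S=\{|f_0|^2,\dots,|f_n|^2\}$.

**Problem 1.1.** Find $v$, given $w_1,\dots,w_n$ and the data $S$ on $\Gamma_\Lambda$.

The one-dimensional version of this problem was treated in [AS]. For $d\ge2$ and $n=2$, Novikov [N1] obtained explicit formulas at high energies, extending the Born formula of [F], and proved uniqueness from energies accumulating at a positive point. The method was developed further in [AN], [AHN], [NS], [HNS]. The proofs in [N1] rest on three imported facts:

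1. the weighted high-energy estimate of Agmon type for $G^+$ (see [A], [E], [J]), used through a quantitative Born formula from [N2];
2. the analytic properties of the Hankel-type kernel $G^+$ as a function of $|k|$;
3. the regularity of all positive energies for real potentials, which depends on Rellich's lemma and unique continuation.

We keep the reduction of [N1] to the moduli of Fourier transforms and dispense with all three facts.

First, we replace facts 1 and 2 by a single identity, Lemma 3.1, proved by one application of Cauchy's theorem. This gives a self-contained proof of the explicit formulas; see Theorem 2.1.

Second, we avoid fact 3 by continuing the data meromorphically in the energy. This gives global uniqueness for complex as well as real potentials; see Theorem 2.2. Apart from basic Fourier and complex analysis, the only outside result used is the analytic Fredholm theorem, and only at this step.

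Lemma 3.1 has the following antecedents. The idea of changing the Green function beyond the diameter of $D$ to remove the singularity of its symbol is used in numerical analysis [V], [VGF]. The sharp truncation employed there produces Bessel and Hankel functions for $d=2$. For odd $d$, our multiplier equals $i\kappa^{-1}\int_0^Le^{i\kappa t}\cos(tr)\,dt$, and the identity is a classical consequence of Huygens' principle; see [DZ, Section 3.1]. For even $d$, the wave-equation approach requires a separate study of the tail of the wave kernel; see [LSV, Section 2]. Bounds for the Helmholtz equation in terms of diameters are given in [S], [BS]. We have not met the even-dimensional multiplier, or the common proof for all $d$, in the literature. Meromorphic continuation by Fredholm theory is standard; see [DZ] and, for a recent use in inverse scattering, [HZZZ].

## 2. Main statements

### 2.1. Notations and related remarks

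We use the Fourier transform
$$\hat u(p)=(2\pi)^{-d}\int_{\mathbb R^d}e^{ipx}u(x)\,dx,$$
and write $\hat v=|\hat v|e^{i\alpha}$, $\hat w_j=|\hat w_j|e^{i\beta_j}$. Set
$$b_j=\tfrac12\big(|\hat v_j|^2-|\hat v|^2-|\hat w_j|^2\big),\qquad \zeta=\operatorname{Im}\big(\overline{\hat w_1}\,\hat w_2\big)=|\hat w_1||\hat w_2|\sin(\beta_2-\beta_1).\tag{2.1}$$
The functions $\hat v$, $\hat w_j$, $\zeta$ are real-analytic on $\mathbb R^d$. Hence each of them either vanishes identically or is nonzero almost everywhere.

Let $Z_0,Z_1,Z_2$ be the zero sets of $\hat v,\hat w_1,\hat w_2$, and let
$$Y_{1,2}=\{p\notin Z_1\cup Z_2:\ e^{2i\beta_1(p)}=e^{2i\beta_2(p)}\}.$$
By (2.1) and continuity, the zero set of $\zeta$ is $Z_1\cup Z_2\cup\bar Y_{1,2}$. Thus the condition
$$\zeta\not\equiv0\tag{2.2}$$
is equivalent to the assumptions of [N1] that $w_1,w_2$ are nonzero and distinct and that $\bar Y_{1,2}$ has measure zero. The further assumption of [N1] that $\Omega_j\cap D=\emptyset$ is not needed.

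Finally, with $|D|$ denoting the measure of $D$, put
$$a(D)=\sup_{|k|\ge1}|k|\,\|G_D(k)\|,\qquad c(D)=6(2\pi)^{-2d}a(D)|D|^2,\qquad \rho(D,N)=\max(2a(D)N,1).\tag{2.3}$$

### 2.2. Results for $n=2$

**Theorem 2.1.** *Let $v,w_1,w_2$ be complex-valued potentials as in Section 1, with $\|v_j\|_{L^\infty}\le N_j$ for $j=0,1,2$.*

*(A) For $j=0,1,2$ we have $a(D_j)\le1+\frac12\operatorname{diam}D_j$. Every $E$ with $E^{1/2}\ge\rho(D_j,N_j)$ is regular for $v_j$, and for such $E$*
$$\big|\,|\hat v_j(k-l)|^2-|f_j(k,l)|^2\big|\le c(D_j)N_j^3E^{-1/2},\qquad(k,l)\in\mathcal M_E.\tag{2.4}$$
*In particular, for every $p\in\mathbb R^d$,*
$$|\hat v_j(p)|^2=\lim_{\substack{E\to+\infty\\ (k,l)\in\mathcal M_E,\ k-l=p}}|f_j(k,l)|^2.\tag{2.5}$$

*(B) Everywhere on $\mathbb R^d$,*
$$\zeta\,\hat v=i\,(b_2\hat w_1-b_1\hat w_2).\tag{2.6}$$
*In particular, outside $Z_0\cup Z_1\cup Z_2\cup\bar Y_{1,2}$,*
$$\begin{pmatrix}\cos\alpha\\ \sin\alpha\end{pmatrix}=\frac1{\sin(\beta_2-\beta_1)}\begin{pmatrix}\sin\beta_2&-\sin\beta_1\\-\cos\beta_2&\cos\beta_1\end{pmatrix}\begin{pmatrix}b_1/(|\hat v||\hat w_1|)\\ b_2/(|\hat v||\hat w_2|)\end{pmatrix}.\tag{2.7}$$

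The proof occupies Section 3.

**Remark 2.1.** The constants (2.3) do not exceed those of [N1]; see Subsection 3.4. So Theorem 2.1 contains Theorem 2.1 of [N1], constants included. Identity (2.6) is the complex form of the linear system of [N1]; its Cartesian form appears in [AN].

**Corollary 2.1.** *If (2.2) holds and $\Lambda$ is unbounded, then $S$ on $\Gamma_\Lambda$ and $w_1,w_2$ give $v$ explicitly.*

Indeed, (2.5) along the pairs (1.6) gives $b_1,b_2$. Then (2.6) gives $\hat v$ almost everywhere, and it remains to invert the Fourier transform.

In the next statement, two potentials are said to have the same data on $\Gamma_\Lambda$ if the corresponding functions $|f_j|^2$ agree there wherever both are defined.

**Theorem 2.2.** *Let $v,w_1,w_2$ be complex-valued potentials as in Section 1, let (2.2) hold, and let $\Lambda$ have an accumulation point $E_*\in\mathbb R_+$. Then $v$ is uniquely determined by $S$ on $\Gamma_\Lambda$ and $w_1,w_2$.*

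For real potentials this is Theorem 2.2 of [N1]. The proof is given in Section 4.

### 2.3. A result for $n=1$

**Proposition 2.1.** *Let $w_1\ne0$, and let $\Lambda$ be unbounded or have an accumulation point in $\mathbb R_+$. Then at most two complex-valued potentials satisfying (1.2) have given data $\{|f_0|^2,|f_1|^2\}$ on $\Gamma_\Lambda$.*

This contains Proposition 2.2 of [N1]. The proof is given in Section 5.

## 3. Proof of Theorem 2.1

### 3.1. The Green operator on a bounded set

Let $L=\operatorname{diam}D$. For $r\ge0$ and $\operatorname{Re}\kappa>0$ define
$$m(r,\kappa)=\frac1{2\kappa}\left(\frac{1-e^{iL(\kappa-r)}}{r-\kappa}-\frac{1+(-1)^de^{iL(\kappa+r)}}{r+\kappa}\right).\tag{3.1}$$
Without the two exponentials, this would be $(r^2-\kappa^2)^{-1}$. The first exponential removes the pole at $r=\kappa$. The second is chosen so that the total correction has no effect at distances below $L$.

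The function $m$ is continuous, holomorphic in $\kappa$, and $O((1+r)^{-1})$ locally uniformly in $\kappa$. For $g\in L^2(D)$, extended by zero, put
$$(M(\kappa)g)(x)=-\int_{\mathbb R^d}e^{-i\xi x}\,m(|\xi|,\kappa)\,\hat g(\xi)\,d\xi,\qquad x\in D,\tag{3.2}$$
where the Fourier integral is taken in the $L^2$ sense. By Plancherel's theorem, $\|M(\kappa)\|\le\sup_r|m(r,\kappa)|$.

**Lemma 3.1.** *For every $k\in\mathbb R^d\setminus\{0\}$ we have $G_D(k)=M(|k|)$.*

*Proof.* By density, it suffices to compare the two operators on $g\in C_0^\infty(D)$. Fix $x\in D$ and put $u(y)=g(x+y)$. Then $u$ is supported in $\{|y|\le L\}$, and $\hat u(\xi)=e^{-i\xi x}\hat g(\xi)$. The function
$$U(r)=r^{d-1}\int_{\mathbb S^{d-1}}\hat u(r\omega)\,d\omega,\qquad r\in\mathbb C,$$
is entire, and
$$U(-r)=(-1)^{d-1}U(r),\qquad |U(r)|\le C|r|^{-d-1}e^{L|\operatorname{Im}r|}\quad(r\ne0).\tag{3.3}$$
The bound holds because $r^{2d}\hat u(r\omega)$ is the Fourier transform of $(-\Delta)^du$ at $r\omega$.

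Let $\operatorname{Re}\kappa>0$ and $\operatorname{Im}\kappa>0$. Polar coordinates and the parity of $U$ give
$$\begin{aligned}\int_{\mathbb R^d}\Big(\frac1{\xi^2-\kappa^2}-m(|\xi|,\kappa)\Big)\hat u(\xi)\,d\xi&=\frac{e^{iL\kappa}}{2\kappa}\int_0^\infty\Big(\frac{e^{-iLr}}{r-\kappa}+(-1)^d\frac{e^{iLr}}{r+\kappa}\Big)U(r)\,dr\\&=\frac{e^{iL\kappa}}{2\kappa}\int_{-\infty}^{\infty}\frac{e^{-iLr}U(r)}{r-\kappa}\,dr.\end{aligned}\tag{3.4}$$
In the half-plane $\operatorname{Im}r\le0$ the last integrand has no pole, and by (3.3) it is $O(|r|^{-d-2})$ at infinity. So the integral vanishes by Cauchy's theorem.

Now take $\kappa^2=k^2+i\varepsilon$ and let $\varepsilon\downarrow0$. On the left of (3.4), the integral of $\hat u/(\xi^2-\kappa^2)$ tends to $-(G_D(k)g)(x)$ by (1.3). The integral of $m\hat u$ tends to $-(M(|k|)g)(x)$ by dominated convergence. Hence the two values are equal. ∎

### 3.2. Proof of part (A)

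We treat an arbitrary potential satisfying (1.2) and omit the index $j$.

For real $\kappa\ge1$, the inequality $|1-e^{it}|\le|t|$, $t\in\mathbb R$, gives
$$|m(r,\kappa)|\le\frac1{2\kappa}\Big(L+\frac2\kappa\Big)\le\frac{1+L/2}{\kappa}.$$
By Lemma 3.1, $a(D)\le1+L/2$.

Let $E^{1/2}\ge\rho(D,N)$. Then $\|G_D(k)v\|\le q:=a(D)NE^{-1/2}\le\frac12$. So $E$ is regular, and the Neumann series for (1.4) yields
$$\|\psi^+-e^{ikx}\|_{L^2(D)}\le2q|D|^{1/2}.$$
Put $Q=(2\pi)^{-d}N|D|$, so that $|\hat v|\le Q$. By (1.5) and the Cauchy–Schwarz inequality,
$$|f(k,l)-\hat v(k-l)|\le2qQ\le Q.$$
Hence $|f(k,l)|+|\hat v(k-l)|\le3Q$, and
$$\big|\,|f(k,l)|^2-|\hat v(k-l)|^2\big|\le6qQ^2=c(D)N^3E^{-1/2}.$$
This is (2.4). Formula (2.5) follows, since (1.6) provides admissible pairs for all $E\ge p^2/4$.

### 3.3. Proof of part (B)

Expanding $|\hat v+\hat w_j|^2$ gives
$$2b_j=\hat v\,\overline{\hat w_j}+\overline{\hat v}\,\hat w_j.\tag{3.5}$$
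Therefore
$$2(b_2\hat w_1-b_1\hat w_2)=\hat v\,\big(\hat w_1\overline{\hat w_2}-\overline{\hat w_1}\hat w_2\big)=-2i\zeta\hat v,$$
which is (2.6). To obtain (2.7), divide (2.6) by $\zeta|\hat v|$ and take real and imaginary parts. This completes the proof of Theorem 2.1. ∎

### 3.4. Final remark on the constants

Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and fix $\sigma>d$. The constants of [N1, (3.10), (3.11)] are
$$6(2\pi)^{-2d}a_0c_1^4c_2^3\qquad\text{and}\qquad\max(2a_0c_2N,1).$$
Here $c_1^2=\int_{\mathbb R^d}\langle x\rangle^{-\sigma}dx$ and $c_2=\sup_D\langle x\rangle^\sigma$. The number $a_0$ is any constant for which the operator with kernel $\langle x\rangle^{-\sigma/2}G^+(x-y,k)\langle y\rangle^{-\sigma/2}$ has norm at most $a_0/|k|$ on $L^2(\mathbb R^d)$ for $|k|\ge1$.

Since $\langle x\rangle^\sigma\le c_2$ on $D$, we have $a(D)\le a_0c_2$ and $|D|\le c_1^2c_2$. So $c(D)$ and $\rho(D,N)$ are at most the constants of [N1], for every admissible choice of $\sigma$ and $a_0$.

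## 4. Proof of Theorem 2.2

We use the analytic Fredholm theorem [RS, Theorem VI.14] in the following form. Let $T(E)$ be a holomorphic family of compact operators on a separable Hilbert space, defined on a connected open set $\mathcal N\subset\mathbb C$, and let $I-T(E)$ be invertible for some $E\in\mathcal N$. Then $(I-T(E))^{-1}$ exists outside a set with no accumulation point in $\mathcal N$, and it is meromorphic on $\mathcal N$.

**Lemma 4.1.** *Let $v$ satisfy (1.2), let $p\in\mathbb R^d$, and let $\mathcal N=\{E\in\mathbb C:\operatorname{Re}E>p^2/4\}$. The non-regular energies have no accumulation point in $\mathcal N$. Moreover, some meromorphic function on $\mathcal N$ equals $|f(k_E(p),l_E(p))|^2$ at all regular $E>p^2/4$.*

*Proof.* Restricting the integral (3.2) to $|\xi|\le R$ gives operators with bounded kernels on $D\times D$, holomorphic in $\kappa$. These form a holomorphic Hilbert–Schmidt family. By the decay of $m$, they converge in norm to $M(\kappa)$ as $R\to\infty$, locally uniformly in $\kappa$.

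So $T(E)=M(E^{1/2})v$ is a holomorphic family of compact operators on $L^2(D)$ for $E\in\mathcal N$. For real $E$ it equals $G_D(k)v$ with $k^2=E$, by Lemma 3.1. For large real $E$ its norm is at most $\frac12$, by Subsection 3.2. Thus the Fredholm theorem applies and gives the first assertion.

The vectors (1.6) are holomorphic in $E\in\mathcal N$. Hence
$$F(E)=(2\pi)^{-d}\int_De^{-il_E(p)y}\,v(y)\,\big[(I-T(E))^{-1}e^{ik_E(p)x}\big](y)\,dy$$
is meromorphic on $\mathcal N$. It equals $f(k_E(p),l_E(p))$ at regular real $E$. The required function is $F(E)\overline{F(\bar E)}$. ∎

Now let $v$ and $v'$ have the same data on $\Gamma_\Lambda$. Fix $j$, and fix $p$ with $p^2<4E_*$, so that $E_*\in\mathcal N$. The meromorphic functions of Lemma 4.1 for $v_j$ and $v_j'$ agree at all points of $\Lambda\setminus\{E_*\}$ close enough to $E_*$. By the identity theorem for meromorphic functions, they coincide on $\mathcal N$. Letting $E\to+\infty$ and using (2.5), we obtain
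$$|\hat v_j(p)|=|\hat v_j'(p)|\qquad\text{for }p^2<4E_*,\quad j=0,\dots,n.\tag{4.1}$$
By (2.1) and (2.6), $\zeta\,(\hat v-\hat v')=0$ on this ball. By (2.2), $\zeta\ne0$ almost everywhere. So the real-analytic function $\hat v-\hat v'$ vanishes on a set of positive measure, and $v=v'$. ∎

## 5. Proof of Proposition 2.1

Let $v$ and $v'$ have the same data. Then $|\hat v_j|=|\hat v_j'|$ on a ball for $j=0,1$. This follows from (2.5) if $\Lambda$ is unbounded, and from (4.1) otherwise.

By (3.5), the functions $z=\hat v\,\overline{\hat w_1}$ and $z'=\hat v'\,\overline{\hat w_1}$ have equal real parts on that ball. They also have equal moduli, so
$$(z'-z)(z'-\bar z)=0$$
there. Both factors are real-analytic on $\mathbb R^d$, so one of them vanishes identically. Since $\hat w_1\neq0$ almost everywhere, each of the two alternatives determines $v'$. ∎
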